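\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}

\title{Staircases Beyond Stability:\\ Productization and Capacity Bounds for Lorentzian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

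\begin{abstract}
Gurvits and Leake showed that a real stable polynomial agrees, at any given positive point, with a product of linear forms having the same gradient at $\one$. They left open whether such a productization exists for wider classes of log-concave polynomials. We answer this for Lorentzian polynomials. Exact productization is false. In degree $n$ and $n$ variables it is true up to a factor $e^{O(n)}$, and an exponential factor is necessary. We also prove that if $p(\one)=1$ and $\delta=\frac12\|\nabla p(\one)-\one\|_1<1$, then the capacity of $p$ is at least $e^{-O(n)}(1-\delta)^{n-1}$ and at least $(1-\delta)^{O(n)}$. This gives robust Van der Waerden inequalities for mixed volumes and for random bases of arbitrary matroids.

We start from the observation of Gurvits, Klein and Leake that the worst products of linear forms are supported on forests. We run an induction along one such forest directly on the Lorentzian polynomial, and lose a bounded amount on average at each vertex.
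\end{abstract}

\section{Introduction}

Many counting problems ask for one coefficient of a polynomial which is easy to evaluate. The capacity method of Gurvits \cite{Gur08} bounds this coefficient by the solution of a convex program. It was first developed for real stable polynomials, which cover permanents, mixed discriminants and spanning trees. It was then extended \cite{Gur09} to strongly log-concave, or Lorentzian, polynomials \cite{ALOV19,BH20}, which also cover mixed volumes and all matroids.

To use the method one needs a lower bound on the capacity. If $p$ has degree $n$ in $n$ variables, $p(\one)=1$ and $\nabla p(\one)=\one$, then the capacity is $1$. In applications the gradient is only close to $\one$. Linial, Samorodnitsky and Wigderson \cite{LSW00} treated this situation for matrices, in their analysis of Sinkhorn scaling. Gurvits and Leake \cite{GL21} proved the bound $(1-\delta)^n$ for all real stable polynomials, where $\delta=\frac12\|\nabla p(\one)-\one\|_1<1$. Their tool is \emph{productization}, which replaces the polynomial by a product of linear forms. Gurvits, Klein and Leake \cite{GKL24} showed that it is enough to consider products supported on forests. An induction on leaves then gave sharper bounds and a better approximation factor for metric TSP.

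These arguments use real-rootedness, which Lorentzian polynomials lack. The paper \cite{GL21} names the Lorentzian class as a further target for its capacity bound, and poses productization beyond stable polynomials as an open problem. It also shows that the capacity of a Lorentzian polynomial is positive whenever $\delta<1$. More recently, \cite{GL26} extended uniqueness of the Van der Waerden minimizer to Lorentzian polynomials with $\delta=0$, while its results for perturbed gradients still rest on the stable bound. We know of no earlier simply exponential bound for Lorentzian polynomials in the full range $\delta<1$.

In this paper we prove:
\begin{enumerate}
\item a productization theorem for all Lorentzian polynomials, with a loss which we show cannot be removed;
\item capacity and coefficient bounds for all $\delta<1$, with the optimal power of $1-\delta$; and
\item corresponding lower bounds for mixed volumes and for random matroid bases.
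\end{enumerate}
In \cite{GKL24}, productization comes first and the forests second. We reverse the order. The forest tells us which inequality to prove and in which order to treat the variables, and productization is the conclusion.

\section{Main Results}\label{sec:main}

Throughout, $p$ is a Lorentzian polynomial of degree $d\ge1$ in $n\ge2$ variables with $p(\one)=1$. We write
\[
\alpha:=\nabla p(\one)\qquad\text{and}\qquad D:=n\log(2+d/n).
\]
Thus $D=\Theta(n)$ when $d=O(n)$. The letter $C$ denotes absolute constants. Let $\Mat(\alpha)$ be the set of non-negative $d\times n$ matrices with row sums $\one$ and column sums $\alpha$, and for $M\in\Mat(\alpha)$ let $f_M(x):=\prod_{r=1}^d(Mx)_r$. Further notation is in Section~\ref{sec:overview}.

For real stable $p$ and $y>0$, Theorem 6.2 of \cite{GL21} gives $M\in\Mat(\alpha)$ with $p(y)=f_M(y)$. Our first result is the Lorentzian counterpart.

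\begin{theorem}[Main productization theorem]\label{thm:prod}
For every $y\in\R_{>0}^n$ there is $M\in\Mat(\alpha)$ such that
\[
e^{-CD}f_M(y)\le p(y)\le f_M(y).
\]
\end{theorem}

\begin{proposition}[The loss is necessary]\label{prop:counter}
For every $n$ divisible by $3$ there are a Lorentzian $p$ with $d=n$ and a point $y>0$ such that $p(y)\le(59/60)^{n/3}f_M(y)$ for all $M\in\Mat(\alpha)$.
\end{proposition}

By Theorem~\ref{thm:prod}, every capacity bound for products of linear forms in terms of $\alpha$ holds for Lorentzian polynomials after multiplication by $e^{-CD}$. This factor does not tend to $1$ as $\alpha$ approaches a lattice point, so the second bound below needs its own argument.

\begin{theorem}[Main capacity bound]\label{thm:cap}
Let $\kappa\in\Z_{\ge0}^n$ have sum $d$, and suppose $\delta:=\frac12\|\kappa-\alpha\|_1<1$. Then
\[
\cpc_\kappa(p)\ge e^{-CD}(1-\delta)^{n-1}\qquad\text{and}\qquad\cpc_\kappa(p)\ge(1-\delta)^{CD}.
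\]
For every $\kappa$ with positive entries and every $\delta<1$, some $p$ has $\cpc_\kappa(p)=(1-\delta)^{n-1}$.
\end{theorem}

\begin{corollary}[Main coefficient bound]\label{cor:coeff}
Under the same hypotheses, $p_\kappa\ge e^{-CD}(1-\delta)^{n-1}$.
\end{corollary}

For $d=n$ and $\kappa=\one$, the smallest capacity of a Lorentzian polynomial is therefore $(1-\delta)^{\Theta(n)}$, uniformly in $\delta\in[0,1)$. The proofs give $C=1600$ in Theorem~\ref{thm:prod} and in the first bound of Theorem~\ref{thm:cap}, and $C=4\cdot10^5$ in the second. We have not optimized these values.

\subsection{Application: Mixed Volumes}

Gurvits \cite{Gur09} proved a Van der Waerden inequality for mixed volumes, which is the case $\delta=0$ of the following.

\begin{corollary}\label{cor:mv}
Let $K_1,\dots,K_n\subset\R^n$ be compact convex sets whose Minkowski sum $K$ has positive volume. Let $\alpha_i=nV(K_i,K,\dots,K)/\vol(K)$, and suppose $\delta=\frac12\|\alpha-\one\|_1<1$. Then
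\[
V(K_1,\dots,K_n)\ge n^{-n}(1-\delta)^{Cn}\vol(K).
\]
\end{corollary}

\subsection{Application: Random Bases of Matroids}

The probability bounds of \cite{GKL24} require a strongly Rayleigh distribution. The uniform distribution on the bases of a matroid need not be strongly Rayleigh, since two elements can be positively correlated \cite{HSW22}. We nevertheless obtain the following.

\begin{corollary}\label{cor:matroid}
Let $B$ be a uniformly random basis of a matroid of rank $d$ on $E_1\sqcup\dots\sqcup E_n$, and let $\kappa\in\Z_{\ge0}^n$. Suppose $\big|\sum_{i\in T}(\E|B\cap E_i|-\kappa_i)\big|\le1-\epsilon$ for all $T\subseteq[n]$, where $\epsilon>0$. Then
\[
\Prob\big[\,|B\cap E_i|=\kappa_i\text{ for all }i\,\big]\ge e^{-CD}\epsilon^{n-1}.
\]
\end{corollary}

\section{Technical Overview}\label{sec:overview}

\paragraph{Notation.}
A homogeneous polynomial with non-negative coefficients is \textbf{Lorentzian} if it and all its iterated partial derivatives are log-concave or identically zero on $\R_{>0}^n$. We write $g_\beta$ for the coefficient of $x^\beta$ in $g$, and $\cpc_\beta(g):=\inf_{x>0}g(x)/x^\beta$ for the \textbf{capacity}. Let $X$ be the random vector with $\Prob[X=z]=p_z$, so that $\E X=\alpha$. Put
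\[
S_k(z):=z_1+\dots+z_k,\qquad A_k:=S_k(\alpha),\qquad u:=e_1-e_n.
\]
\textbf{Link} $k\in[n-1]$ is the cut between variables $k$ and $k+1$. A vector $\theta$ is \textbf{sorted} if its gaps $\Delta_k:=\theta_k-\theta_{k+1}$ are non-negative. If $S_n(z)=0$, then $\ip\theta z=\sum_k\Delta_kS_k(z)$. We often use $n\log2\le D$ and $\sum_i\log(1+\alpha_i)\le D$.

\paragraph{Conceptual strategy.}
For fixed $y$, the function $\log f_M(y)$ is concave in $M$. It is therefore minimized at an extreme point of $\Mat(\alpha)$, whose support is a forest \cite{GKL24}. For sorted $y$ a minimizer is the \textbf{staircase} $M^*$, defined by
\[
M^*_{ri}:=\text{length of }[r-1,r]\cap[A_{i-1},A_i].
\]
Indeed, any $j$ entries of $My$ sum to at most the first $j$ entries of $M^*y$, and the totals agree. So $M^*y$ majorizes $My$, and $f_{M^*}(y)\le f_M(y)$. The staircase is a forest which visits the variables in order, with at most $d+n-1$ edges. Comparing $p$ with it reduces to a statement about nested sums.

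\begin{theorem}[Strongest form of the bound]\label{thm:tail}
Let $\tau_1,\dots,\tau_{n-1}$ be integers with $\epsilon_k:=\min\{1,\,1+A_k-\tau_k\}>0$ for all $k$. Then
\[
\Prob\big[S_k(X)\ge\tau_k\text{ for all }k\big]\ge e^{-1552D}\prod_{k=1}^{n-1}\epsilon_k.
\]
\end{theorem}

\subsection{Conceptual Strategy, in More Detail}

\paragraph{Step 1: Open a single link.}
If $A_k$ is not an integer, then $S_k(X)$ fluctuates. We show that this remains visible after $X_1,\dots,X_k$ are revealed: with good probability, a unit can be moved from the hidden variables to some $X_i$ at a bounded cost (Lemma~\ref{lem:open}). The cost may grow exponentially in $k-i$, because such a move crosses $k-i+1$ links at once.

\paragraph{Step 2: Induct along the staircase.}
We reveal the variables one at a time, carrying one unit back to the leaf $x_1$. Revealing a variable costs a bounded amount on average (Lemma~\ref{lem:reveal}), and two consecutive moves can be joined at the cost of a factor $2$. This raises the mean of every open link by a fixed fraction of a unit (Proposition~\ref{prop:induction}).

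\paragraph{Step 3: Pass from a fraction to a full unit.}
We join the two ends of the staircase by one more linear form and apply Gurvits' coefficient inequality. This proves Theorem~\ref{thm:tail}, from which productization follows.

\paragraph{Step 4: Treat small errors by taking powers.}
We apply Step 2 to $p^N$ with $N$ of order $1/\delta$. The loss does not depend on $N$, so it amounts to $O(\delta D)$ per copy. Iterating gives the second capacity bound.

\paragraph{Some comments on tightness of the bounds.}
Two questions are not settled here. We do not know whether the exact bound $(1-\delta)^n$ of \cite{GL21} holds for Lorentzian polynomials when $\kappa=\one$. We also do not know whether $D$ can be replaced by $n$ when $d\gg n$, as it can for stable polynomials \cite{GKL24}.

\subsection{Example: The Bivariate Case}

Let $n=2$ and $\alpha_1=m+\phi$, with $m\in\Z$ and $0\le\phi<1$. For $y=(t,1)$, convexity of $s\mapsto t^s$ and integrality of $X_1$ give
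\[
p(y)=\E\,t^{X_1}\ge t^m(1-\phi+\phi t)=f_{M^*}(y).
\]
So one link costs nothing. The difficulty is that different links can be negatively correlated, which happens already for $n=3$ (Example~\ref{ex:counter}).

\section{Proof of the Applications}

We use the following inequality of Gurvits \cite{Gur09}. If $g$ is Lorentzian of degree $d'$ in $n$ variables and $\kappa\in\Z_{\ge0}^n$ has sum $d'$, then
\begin{equation}\label{eq:gurvits}
\frac{g_\kappa}{\cpc_\kappa(g)}\ge\frac{d'!}{(d')^{d'}}\prod_{i=1}^n\frac{\kappa_i^{\kappa_i}}{\kappa_i!}\ge\prod_{i=1}^n\frac1{e(1+\kappa_i)}\ge e^{-n-n\log(1+d'/n)}.
\end{equation}
(The last two steps are Stirling's bound and concavity of the logarithm.) Together with Theorem~\ref{thm:cap}, this gives Corollary~\ref{cor:coeff}.

\begin{proof}[Proof of Corollary~\ref{cor:mv}]
The polynomial $p(x)=\vol(\sum_ix_iK_i)/\vol(K)$ is Lorentzian \cite{Gur09,BH20}. Its gradient at $\one$ is $\alpha$, and $p_\one=n!\,V(K_1,\dots,K_n)/\vol(K)$. Apply the first inequality of \eqref{eq:gurvits} and the second bound of Theorem~\ref{thm:cap}.
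\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
The polynomial $p(x)=\E\prod_ix_i^{|B\cap E_i|}$ is Lorentzian \cite{ALOV19,BH20}. Taking $T=[n]$ shows that $\kappa$ has sum $d$. Taking $T=\{i:\alpha_i>\kappa_i\}$ shows that $\delta\le1-\epsilon$. Apply Corollary~\ref{cor:coeff}.
\end{proof}

\section{Proofs of the Main Bounds}\label{sec:proofs}

\subsection{Facts about Lorentzian Polynomials}

We use the following from \cite[Section 2]{BH20}. Lorentzian polynomials are closed under products, partial derivatives and non-negative linear substitutions. Their Hessians have at most one positive eigenvalue at each point of $\R_{\ge0}^n$. The function $p^{1/d}$ is concave on $\R_{\ge0}^n$. In two variables, the coefficients are log-concave with no internal zeros.

A polynomial $g$ is \emph{denormalized Lorentzian} if $\sum_zg_zx^z/z!$ is Lorentzian. This class contains all Lorentzian polynomials and is closed under products \cite[Corollaries 3.7 and 3.8]{BH20}. It is closed under identifying two variables, and it contains every bivariate form whose coefficients are log-concave with no internal zeros \cite[Section 4]{BLP23}.

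Call a probability distribution $c$ on a level set of $S_n$ in $\Z^n$ \textbf{admissible} if it is a total variation limit of translates of coefficient distributions of denormalized Lorentzian polynomials. (Such infinite arrays are studied in \cite{LM26}.) By the facts above:
\begin{itemize}
\item the laws of $X$, and of $G\cdot(e_i-e_j)$ for $G$ geometric or binomial, are admissible;
\item admissibility is preserved by independent sums, and by replacing several coordinates with their sum;
\item for every $\beta\in\Z^n$, the matrix $\big(c(\beta+e_i+e_j)\big)_{i,j}$ has at most one positive eigenvalue.
\end{itemize}
The last property is used through the following standard inequalities; compare \cite{BH20,ALOVV21}.

\begin{lemma}\label{lem:matrix}
Let $H$ be a symmetric non-negative matrix with at most one positive eigenvalue. For distinct indices we have $H_{ii}H_{jj}\le H_{ij}^2$ and
\begin{align}
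H_{ii}H_{jk}^2+H_{jj}H_{ik}^2&\le2H_{ij}H_{ik}H_{jk},\label{eq:det3}\\
H_{jj}H_{ik}&\le2H_{ij}H_{jk},\label{eq:three}\\
H_{ij}H_{kl}&\le2(H_{ik}H_{jl}+H_{il}H_{jk}).\label{eq:four}
\end{align}
\end{lemma}
\begin{proof} See Appendix~\ref{app:matrix}. \end{proof}

\subsection{Opening a Single Link}

For $i\le k$ put $w_{k,i}:=2^{-9(k-i+1)}/(1+\alpha_i)$. These weights always refer to the gradient of the fixed polynomial $p$.

\begin{definition}
Let $Z$ be a random vector in $\Z^n$, and let $\omega\in(0,1]$. Link $k$ of $Z$ is \textbf{$(q,\omega)$-open} if there is a random index $I\in\{0,1,\dots,k\}$, coupled with $Z$, such that $\Prob[I\ne0]\ge q$ and
\begin{equation}\label{eq:open}
\omega\sum_{i=1}^kw_{k,i}\,\Prob[Z_{\le k}=z-e_i,\ I=i]\le\Prob[Z_{\le k}=z]\qquad\text{for all }z\in\Z^k.
\end{equation}
\end{definition}

Adding an independent random vector to $Z$ preserves \eqref{eq:open}. The next lemma is the source of open links. Its second part is a form of the Poincar\'e inequality of \cite{ALOV19}, and we include a direct proof.

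\begin{lemma}\label{lem:harmonic}
Let $a(x)+x_*b(x)+O(x_*^2)$ be Lorentzian of degree $m+1$, with $a(\one)>0$. Then, with $0/0=0$,
\[
a(\one)\,\partial_ib(\one)\le2\,b(\one)\,\partial_ia(\one)\qquad\text{and}\qquad\sum_z\frac{b_z^2}{\sum_i(z_i+1)a_{z+e_i}}\le\frac{b(\one)^2}{a(\one)}.
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:harmonic}. \end{proof}

\begin{lemma}\label{lem:open}
Let $\phi$ be the fractional part of $A_k$. For every $\omega\in(0,1]$, link $k$ of $X$ is $(q,\omega)$-open with $q=\frac18\min\{1-\phi,\phi/\omega\}$.
\end{lemma}
\begin{proof}
Assume $\phi>0$. Let $P(z)=\Prob[X_{\le k}=z]$ and $P_s=\Prob[S_k(X)=s]$, and let $\E_s$ denote expectation given $S_k(X)=s$. Put $U(z)=\sum_{i\le k}(z_i+1)P(z+e_i)/P(z)$. Suppose $P_s,P_{s+1}>0$. Set $x_{k+1}=\dots=x_n=x_*$ in $p$, differentiate $d-s-1$ times in $x_*$, and apply Lemma~\ref{lem:harmonic}. This gives
\begin{equation}\label{eq:levels}
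\E_s[X_i]\le2\E_{s+1}[X_i]\quad(i\le k)\qquad\text{and}\qquad\E_s[1/U]\le P_s/P_{s+1}.
\end{equation}

Let $\rho_s=\min\{P_s,P_{s+1}/\omega\}$. We claim there is a set $\mathcal L$ of levels with $\rho_s>0$ such that
\begin{equation}\label{eq:choice}
W:=\sum_{s\in\mathcal L}\rho_s\ge2q\qquad\text{and}\qquad\sum_{s\in\mathcal L}\rho_s\E_s[X_i]\le4\alpha_iW\quad(i\le k).
\end{equation}
Let $s^*$ be a mode of the log-concave sequence $P_s$.
\begin{itemize}
\item If $P_{s^*}<\frac12$, take all levels with $\rho_s>0$. Then $W\ge\sum_s\min\{P_s,P_{s+1}\}=1-P_{s^*}>\frac12$, and the second sum is at most $\alpha_i$.
\item If $P_{s^*}\ge\frac12$ and $s^*<A_k$, take $\mathcal L=\{s^*\}$. Either $P_{s^*+1}\ge\frac12P_{s^*}\ge\frac14$, or log-concavity gives $\phi\le\sum_{j\ge1}jP_{s^*+j}\le4P_{s^*+1}$. So $P_{s^*+1}\ge\phi/4$ and $W\ge2q$. Also $\E_{s^*}[X_i]\le2\alpha_i$.
\item If $P_{s^*}\ge\frac12$ and $s^*>A_k$, take $\mathcal L=\{s^*-1\}$. The same argument gives $W=P_{s^*-1}\ge(1-\phi)/4$. By \eqref{eq:levels}, $\E_{s^*-1}[X_i]\le4\alpha_i$.
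\end{itemize}

Write $m_i=k-i+1$ and $K_i=2^{m_i+4}(1+\alpha_i)$. Call a point $z$ in the support of $P$, at a level $s\in\mathcal L$, \emph{good} if $U(z)\ge P_{s+1}/(4P_s)$ and $z_i+1\le K_i$ for all $i$. For good $z$ we have $\sum_iK_iP(z+e_i)\ge\omega P(z)\rho_s/(4P_s)$. Since $\sum_i2^{-m_i}\le1$, some index $i=i(z)$ satisfies
\[
\omega P(z)\rho_s/P_s\le2^{m_i+2}K_iP(z+e_i).
\]
Given $X_{\le k}=z$ with $z$ good, let $I=i(z)$ with probability $\rho_s/P_s$. In all other cases let $I=0$. The $i$-th term on the left of \eqref{eq:open} is at most $2^{6-7m_i}P(z)\le2^{-m_i}P(z)$, so \eqref{eq:open} holds. By Markov's inequality, \eqref{eq:levels} and \eqref{eq:choice},
\[
\Prob[I\ne0]\ge W\Big(1-\frac14-\sum_i\frac{1+4\alpha_i}{K_i}\Big)\ge\frac W2\ge q.\qedhere
\]
\end{proof}

Independent copies make a link more open without changing the weights. The proof is the classical extraction of a Bernoulli part \cite{Min73}.

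\begin{lemma}\label{lem:pool}
If link $k$ of $X$ is $(q,1)$-open, then link $k$ of the sum $Z$ of $N$ independent copies of $X$ is $(\frac18\min\{1,Nq\},1)$-open.
\end{lemma}
\begin{proof}
Let $\mu_i(z)=\Prob[X_{\le k}=z,I=i]$. By \eqref{eq:open}, we can give each copy at most one label so that
\[
\Prob[X_{\le k}=z,\text{ label }(i,0)]=\tfrac12\mu_i(z),\qquad\Prob[X_{\le k}=z+e_i,\text{ label }(i,1)]=\tfrac12w_{k,i}\mu_i(z).
\]
Let $J$ be the label of the first labelled copy, if there is one. Let $I'=i$ if $J=(i,0)$, and $I'=0$ otherwise. Conditioning on the position of that copy gives
\[
w_{k,i}\Prob[Z_{\le k}=z-e_i,\ I'=i]=\Prob[Z_{\le k}=z,\ J=(i,1)].
\]
Summing over $i$ gives \eqref{eq:open}. A copy is labelled with probability at least $q/2$, and a label ends in $0$ with conditional probability at least $\frac12$. So $\Prob[I'\ne0]\ge\frac12(1-e^{-Nq/2})\ge\frac18\min\{1,Nq\}$.
\end{proof}

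\subsection{Induction along the Staircase}

Let $\nu\in\Z^n$ have an admissible law $c$ which is positive on its whole level set. For $k\le n-1$, let $c_k$ be the law of $(\nu_1,\dots,\nu_k)$ and let $\F_k=\sigma(\nu_1,\dots,\nu_k)$. We regard $c_k$ as an admissible law in $k+1$ coordinates. The last one, indexed by $*$, is the sum of the hidden coordinates. It is determined by the others, so we omit it and write $e_*=0$. For $i,j\in[k]\cup\{*\}$, put
\[
R_k(i,j):=\frac{c_k(\nu+e_i-e_j)}{c_k(\nu)}.
\]
This is the likelihood ratio for moving one unit from $j$ to $i$. Note that $\E[R_k(i,j)\mid\F_{k-1}]$ is the same ratio at stage $k-1$, with the index $k$ replaced by $*$. Applying \eqref{eq:three} at $\beta=\nu-e_i-e_*$ gives
\begin{equation}\label{eq:join}
R_k(1,*)\ge\tfrac12R_k(1,i)R_k(i,*)\qquad(2\le i\le k).
\end{equation}

The next lemma controls the effect of revealing one variable. Its constant does not depend on the width of the sequences, which is what makes Step 4 possible.

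\begin{lemma}\label{lem:rows}
Let $(a_s)_{s\in\Z}$ and $(b_s)_{s\in\Z}$ be positive sequences with finite sums $A$ and $B$. Suppose $a_{s-1}a_{s+1}\le a_s^2$ and $a_{s-1}b_s^2+a_{s+1}b_{s-1}^2\le2a_sb_{s-1}b_s$ for all $s$. Then
\[
\sum_s\frac{a_s^2}{b_s+b_{s-1}}\le96\,\frac{A^2}{B}.
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:rows}. \end{proof}

Let $\bar c$ be a positive multiple of an everywhere positive admissible law in the coordinates $1,\dots,l,*$, where $l\ge2$. For $z\in\Z^{l-1}$, the sequences $a_s=\bar c(z,s)$ and $b_s=\bar c(z+e_1,s)$ satisfy these hypotheses. This is Lemma~\ref{lem:matrix}, with $(i,j,k)=(*,l,1)$ in \eqref{eq:det3}.

\begin{lemma}\label{lem:reveal}
There are random variables $\xi_2,\dots,\xi_{n-1}\ge0$ with $\E\xi_l\le17$ such that, for all $2\le i\le k\le n-1$,
\[
\max_{\pi\in\{i,\dots,k,*\}}R_k(1,\pi)\ge R_{i-1}(1,*)\exp\Big(-\sum_{l=i}^k\xi_l\Big).
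\]
\end{lemma}
\begin{proof}
Fix a stage $l\ge2$ and condition on $\F_{l-1}$. Take $z=\nu_{<l}$ above. With $\bar c=c_l$, Lemma~\ref{lem:rows} gives
\[
\E[L_{*,l}\mid\F_{l-1}]\le192,\qquad\text{where}\quad L_{*,l}:=\frac{R_{l-1}(1,*)}{\max\{R_l(1,l),R_l(1,*)\}}.
\]

Now let $2\le\pi<l$ and $\lambda=R_{l-1}(*,\pi)$. Take $\bar c(z')=c_l(z'-e_\pi)+\lambda c_l(z'-e_l)$, which corresponds to multiplication by $x_\pi+\lambda x_l$. Then
\[
A=2\lambda c_{l-1}(\nu),\qquad B\ge c_{l-1}(\nu+e_1-e_\pi),\qquad a_{s+1}\ge\lambda c_l(\nu_{<l},s).
\]
So Lemma~\ref{lem:rows} gives $\E[1/T\mid\F_{l-1}]\le384/R_{l-1}(1,\pi)$, where
\[
T:=\frac{b_{\nu_l}+b_{\nu_l+1}}{c_l(\nu)}=R_l(1,\pi)+\lambda R_l(1,l)+\lambda R_l(1,*)+\frac{c_l(\nu+e_1+e_l-e_\pi)}{c_l(\nu)}.
\]
By \eqref{eq:four} at $\beta=\nu-e_\pi-e_*$, the last term is at most $2R_l(1,\pi)R_l(l,*)+2R_l(1,*)R_l(l,\pi)$. Define
\[
V:=1+2R_l(l,*)+\frac{2R_l(l,\pi)}{\lambda},\qquad L_{\pi,l}:=\frac{R_{l-1}(1,\pi)}{\max\{R_l(1,\pi),\lambda R_l(1,l),\lambda R_l(1,*)\}}.
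\]
Then $L_{\pi,l}\le3VR_{l-1}(1,\pi)/T$ and $\E[V\mid\F_{l-1}]=5$. By Cauchy--Schwarz, $\E[\sqrt{L_{\pi,l}}\mid\F_{l-1}]\le\sqrt{5760}<76$.

For $2\le\pi\le n-1$, let
\[
Y_\pi:=\max_{l\ge\pi}\prod_{j=\pi+1}^l\frac{\sqrt{L_{\pi,j}}}{76},\qquad Y'_\pi:=\max\Big\{1,\max_{l\ge\pi}R_l(*,\pi)\Big\}.
\]
Both are at least $1$. The two sequences in $l$ are non-negative supermartingales of initial mean $1$. By the maximal inequality, $Y_\pi$ and $Y'_\pi$ each exceed $x\ge1$ with probability at most $1/x$, so their logarithms have mean at most $1$. Put
\[
\xi_l:=\log\big(76^2\max\{1,L_{*,l}\}\,Y_l^2\,Y'_l\big).
\]
Then $\E\xi_l\le2\log76+\log193+3<17$.

Start at stage $i-1$ with the index $\pi=*$. At each stage $l=i,\dots,k$, replace $\pi$ by the index which attains the maximum in the denominator of $L_{\pi,l}$. This divides the current ratio $R(1,\pi)$ by $L_{\pi,l}$, and by a further factor $R_{l-1}(*,\pi)$ if an index $\pi\ne*$ is abandoned. An index $\pi\ne*$ can be acquired only at stage $\pi$. If it is then used for $h$ stages, these are consecutive, and together they divide the ratio by at most $76^{2h}Y_\pi^2Y'_\pi$. Multiplying these bounds proves the lemma.
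\end{proof}

We now combine the lemmas. Write $x_+=\max\{x,0\}$.

\begin{proposition}\label{prop:induction}
Let $Z$ have an admissible law with finite support, and suppose link $k$ of $Z$ is $(q_k,\omega_k)$-open for each $k$. Then for every sorted $\theta$,
\[
\log\E\,e^{\ip\theta{Z-\E Z}}\ge\frac12\sum_{k=1}^{n-1}q_k(\Delta_k+\log\omega_k)_+-43D.
\]
\end{proposition}
\begin{proof}
Let $I_1,\dots,I_{n-1}$ be the indices which witness openness, taken conditionally independent given $Z$. Let $G_k^\pm$ be independent of everything else, with $\Prob[G_k^\pm=g]=(1-\eta_k^\pm)(\eta_k^\pm)^g$ for $g\ge0$, where
\[
\eta_k^+=\tfrac12e^{-\Delta_k},\qquad\eta_k^-=\tfrac12e^{-\Delta_k/2}.
\]
Let $\nu=Z+\sum_k(G_k^+-G_k^-)(e_k-e_{k+1})$. Its law $c$ is admissible and positive on its level set. Increasing $G_l^\pm$ by one shows that
\begin{equation}\label{eq:noise}
c_k\big(z\pm(e_l-e_{l+1})\big)\ge\eta_l^\pm c_k(z)\qquad(l\le k,\text{ reading }e_{k+1}\text{ as }e_*).
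\end{equation}
In particular $R_k(k,*)\ge\eta_k^+$, and $R_k(1,i)\ge R_k(1,\pi)\prod_{l=i}^{\pi-1}\eta_l^-$ for $i\le\pi\le k$. With \eqref{eq:join} and Lemma~\ref{lem:reveal}, this gives
\begin{equation}\label{eq:block}
R_k(1,*)\ge\tfrac12\min\{1,R_k(i,*)\}\Big(\prod_{l=i}^{k-1}\eta_l^-\Big)\exp\Big(-\sum_{l=i}^k\xi_l\Big)R_{i-1}(1,*)
\end{equation}
for $2\le i\le k$. It holds trivially for $i=1$ if we put $R_0(1,*)=1$ and $\xi_1=0$.

Inequality \eqref{eq:open} passes from $Z$ to $\nu$, so $R_k(i,*)\ge\omega_kw_{k,i}\Prob[I_k=i\mid\F_k]$. On the event $I_k=i\ne0$, let $\zeta_k$ be the positive part of $\log\big(2^{-(k-i+1)}/\Prob[I_k=i\mid\F_k]\big)$. Let $\zeta_k=0$ if $I_k=0$. Since $(\log x)_+\le x$, we have $\E\zeta_k\le\sum_i2^{-(k-i+1)}\le1$. Moreover
\begin{equation}\label{eq:cheap}
R_k(i,*)\ge\frac{\omega_k\,2^{-10(k-i+1)}e^{-\zeta_k}}{1+\alpha_i}\qquad\text{when }I_k=i\ne0.
\end{equation}

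Let $\gamma_l=\frac12(\Delta_l+\log\omega_l)_+$ if $I_l\ne0$, and $\gamma_l=0$ otherwise. We cut $[n-1]$ into intervals, starting from $k=n-1$. Take $i=I_k$ if $\gamma_k>0$, and $i=k$ otherwise. Apply \eqref{eq:block} to the interval $[i,k]$, and continue with $i-1$ in place of $k$.

A link $l$ with $i\le l<k$ costs $-\log\eta_l^-\le\Delta_l-\gamma_l+\log2$, because $\gamma_l\le\Delta_l/2$. If $\gamma_k=0$, then link $k$ costs at most $\Delta_k+\log2$. If $\gamma_k>0$, we use \eqref{eq:cheap} and $-\log\omega_k\le\Delta_k-\gamma_k$. The powers of $2$ amount to at most $12\log2<9$ per link. The intervals are disjoint, so
\[
\log R_{n-1}(1,*)\ge-\sum_{l=1}^{n-1}\big(\Delta_l-\gamma_l+\xi_l+\zeta_l+\log(1+\alpha_l)+9\big).
\]

Finally, $R_{n-1}(1,*)=c(\nu+u)/c(\nu)$ and $\ip\theta u=\sum_l\Delta_l$. By Jensen's inequality,
\[
\log\E\,e^{\ip\theta\nu}=\log\E\big[R_{n-1}(1,*)e^{\ip\theta{\nu+u}}\big]\ge\ip\theta{\E\nu}+\sum_l\E\gamma_l-27n-D.
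\]
We have $\E e^{\Delta_lG_l^+}\le2$ and $\Delta_l\E G_l^-\le\Delta_le^{-\Delta_l/2}\le1$. Hence $\E e^{\ip\theta\nu}\le2^n\E e^{\ip\theta Z}$ and $\ip\theta{\E\nu}\ge\ip\theta{\E Z}-n$. The result follows from $29n+D\le43D$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:tail}}

Multiplying by linear forms before applying a capacity inequality is a device of Friedland and Gurvits \cite{FG08}. Here it is used to pass from a fractional mean to a lattice point.

Raising $\tau_k$ to $\lfloor A_k\rfloor$ if it is smaller, we may assume $\phi_k:=1+A_k-\tau_k\in(0,2)$. Let $B_k$ be independent binomial variables with four trials and success probability $\phi_k/4$. Put
\[
Z:=X-\sum_kB_k(e_k-e_{k+1}),\qquad\text{so that}\quad\E S_k(Z)=\tau_k-1.
\]
Each link $k$ of $Z$ is $(\frac1{16},\epsilon_k)$-open. If $\phi_k<\frac12$, then $\phi_k=\epsilon_k$ is the fractional part of $A_k$, and Lemma~\ref{lem:open} applies. If $\phi_k\ge\frac12$, let $I=k$ when the first trial of $B_k$ succeeds, and $I=0$ otherwise. Success has probability between $\frac18$ and $\frac12$, and changing it to failure adds $e_k$ to $Z_{\le k}$. This gives \eqref{eq:open}.

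Let $v=4\sum_{k<n}e_k$. The generating polynomial of $Z+v$ is the Lorentzian polynomial
\[
g:=p\cdot\prod_{k<n}\Big(\big(1-\tfrac{\phi_k}4\big)x_k+\tfrac{\phi_k}4x_{k+1}\Big)^4.
\]
Put $\sigma=\frac1{32}$, $\beta^0=v+\E Z+\sigma u$ and $K=43D-\sigma\sum_k\log\epsilon_k$. Proposition~\ref{prop:induction} gives
\[
\log g(e^\theta)-\ip\theta{\beta^0}\ge-K\qquad\text{for all sorted }\theta.
\]
By convex duality, $\log g(e^\theta)$ is the maximum of $\ip\theta\beta+\log\cpc_\beta(g)$ over the Newton polytope of $g$. This function is concave and upper semicontinuous in $\beta$, and linear in $\theta$. The minimax theorem therefore gives $\beta$ in the Newton polytope with
\[
\cpc_\beta(g)\ge e^{-K}\qquad\text{and}\qquad S_k(\beta)\ge S_k(\beta^0)\text{ for all }k.
\]

Write $S_k(\beta)-S_k(\beta^0)=h_k+\psi_k$, with $h_k\in\Z_{\ge0}$ and $\psi_k\in[0,1)$. Define
\[
g':=g\cdot\prod_{k<n}\big((1-\psi_k)x_k+\psi_kx_{k+1}\big),\qquad\beta':=\beta+\sum_{k<n}\big((1-\psi_k)e_k+\psi_ke_{k+1}\big).
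\]
By the AM-GM inequality, $\cpc_{\beta'}(g')\ge e^{-K}$. Also $\beta'=\kappa+\sigma u$, where $\kappa$ is an integer vector with $S_k(\kappa)=5k+\tau_k-1+h_k$ for $k<n$. The polynomial $g'$ generates a random vector whose $k$-th partial sum is at most $S_k(X)+5k$. So, if $Q$ is the probability in the theorem, then $g'_{\kappa+u}\le Q$ and $g'_\kappa\le1$.

For $\lambda>0$, consider $g'\cdot(\lambda x_1+x_n)$, which is Lorentzian of degree at most $d+5n$. Its coefficient at $\kappa+e_1=\beta'+(1-\sigma)e_1+\sigma e_n$ is $\lambda g'_\kappa+g'_{\kappa+u}$. Its capacity there is at least $\lambda^{1-\sigma}e^{-K}$, since $\lambda x_1+x_n\ge(\lambda x_1)^{1-\sigma}x_n^\sigma$. As $n+n\log(6+d/n)\le5D$, inequality \eqref{eq:gurvits} gives
\[
\lambda+Q\ge e^{-5D-K}\lambda^{1-\sigma}.
\]
Choose $\lambda$ with $\lambda^\sigma=\frac12e^{-5D-K}$. The right side is then $2\lambda$, so
\[
Q\ge\lambda=2^{-32}e^{-1536D}\prod_k\epsilon_k\ge e^{-1552D}\prod_k\epsilon_k,
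\]
where we used $D\ge2\log2$. \qed

\subsection{Proving Theorem~\ref{thm:prod} and Theorem~\ref{thm:cap}}

After permuting the variables we may assume $y_1\ge\dots\ge y_n>0$. If $z$ has sum $d$ and $S_k(X)\ge S_k(z)$ for all $k$, then $y^X\ge y^z$. Hence
\begin{equation}\label{eq:dominate}
p(y)\ge y^z\,\Prob\big[S_k(X)\ge S_k(z)\text{ for all }k\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
In row $r$ of the staircase, let $i_r$ maximize $M^*_{ri}y_i$, and let $n_r$ be the number of non-zero entries. The staircase is a forest, so $\sum_r(n_r-1)\le n-1$. Since $n_r\le2^{n_r-1}$, we get
\[
f_{M^*}(y)\le2^{n-1}y^z\prod_rM^*_{r,i_r},\qquad\text{where }z=\sum_re_{i_r}.
\]
The indices $i_r$ are non-decreasing. If $k<n$ is one of them, let $\tau_k$ be the largest $r$ with $i_r=k$. Then $\tau_k=S_k(z)$, and $\epsilon_k=\min\{1,A_k-(r-1)\}\ge M^*_{r,k}$ for this $r$. For all other $k$ let $\tau_k=0$, so that $\epsilon_k=1$. Since $S_k(X)$ is non-decreasing in $k$, the event in Theorem~\ref{thm:tail} implies the event in \eqref{eq:dominate}. Therefore $p(y)\ge e^{-1553D}f_{M^*}(y)$.

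If $p(y)\le f_{M^*}(y)$, take $M=M^*$. Otherwise, note that concavity of $p^{1/d}$ gives $p(y)\le(\ip\alpha y/d)^d=f_{M'}(y)$, where $M'=\one\alpha^\top/d$. By continuity, some $M$ on the segment from $M^*$ to $M'$ has $f_M(y)=p(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
For every order of the variables, $|S_k(\kappa)-A_k|\le\delta$. So Theorem~\ref{thm:tail} with $\tau_k=S_k(\kappa)$, together with \eqref{eq:dominate}, gives $\cpc_\kappa(p)\ge e^{-1552D}(1-\delta)^{n-1}$. For $\delta\ge\frac12$ this is at least $(1-\delta)^{2300D}$. For $\delta=0$ the capacity is $1$ by Jensen's inequality. Tightness is Example~\ref{ex:chain}. It remains to prove the second bound for $0<\delta\le\frac12$.

Let $F(\theta)=\log p(e^\theta)$ and $t=\frac1{128}$. We claim that
\begin{equation}\label{eq:local}
F(\theta)-\ip\theta\alpha\ge t\ip\theta{\kappa-\alpha}-6\delta D\qquad\text{for all }\theta\in\R^n.
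\end{equation}
We may assume $\theta$ is sorted. The distance from $A_k$ to $\Z$ is $\delta_k:=|S_k(\kappa)-A_k|\le\delta$. Let $N=\lfloor8/\delta\rfloor\ge7.5/\delta$. By Lemmas~\ref{lem:open} and~\ref{lem:pool}, link $k$ of the sum of $N$ copies of $X$ is $(N\delta_k/64,1)$-open. Proposition~\ref{prop:induction} gives
\[
N\big(F(\theta)-\ip\theta\alpha\big)\ge tN\sum_k\delta_k\Delta_k-43D.
\]
This implies \eqref{eq:local}, because $\ip\theta{\kappa-\alpha}\le\sum_k\delta_k\Delta_k$.

Now let $\alpha^j=\kappa-(1-t/2)^j(\kappa-\alpha)$ for $j\ge0$. The point $\alpha$ lies in the relative interior of the Newton polytope of $p$, and $\kappa$ lies in the polytope by the first bound. So each $\alpha^j$ lies in the relative interior, and there is $\theta^j$ with $\nabla F(\theta^j)=\alpha^j$. We take $\theta^0=0$. Put $\vartheta=\theta^{j+1}-\theta^j$ and
\[
\Lambda_j:=F(\theta^{j+1})-F(\theta^j)-\ip\vartheta{\alpha^j}.
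\]
Convexity of $F$ gives $0\le\Lambda_j\le\ip\vartheta{\alpha^{j+1}-\alpha^j}=\frac t2\ip\vartheta{\kappa-\alpha^j}$. Apply \eqref{eq:local} to the Lorentzian polynomial obtained from $p$ by scaling the variables by $e^{\theta^j}$ and normalizing. Its gradient at $\one$ is $\alpha^j$, so
\[
\Lambda_j\ge t\ip\vartheta{\kappa-\alpha^j}-6(1-t/2)^j\delta D.
\]
Comparing the two bounds gives $\ip\vartheta{\kappa-\alpha}\le12\delta D/t$. Hence $\ip{\theta^{j+1}}{\kappa-\alpha}\le12(j+1)\delta D/t$.

Since $\log\cpc_{\alpha^j}(p)=F(\theta^j)-\ip{\theta^j}{\alpha^j}$, we obtain
\[
\log\cpc_{\alpha^{j+1}}(p)-\log\cpc_{\alpha^j}(p)=\Lambda_j-\ip{\theta^{j+1}}{\alpha^{j+1}-\alpha^j}\ge-6(j+1)(1-t/2)^j\delta D.
\]
The right sides sum to $-24\delta D/t^2$. Capacity is upper semicontinuous in the exponent, and $\alpha^j\to\kappa$. Therefore $\cpc_\kappa(p)\ge e^{-4\cdot10^5\delta D}\ge(1-\delta)^{4\cdot10^5D}$.
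\end{proof}

\subsection{Examples and Tightness}

\begin{example}\label{ex:chain}
This is the homogeneous form of the tight example in \cite{GKL24}. For $\kappa\ge\one$, let
\[
p=x_n\prod_{i=1}^nx_i^{\kappa_i-1}\prod_{k=1}^{n-1}\big((1-\delta)x_k+\delta x_{k+1}\big).
\]
Then $\alpha=\kappa-\delta u$, and $\kappa$ is a vertex of the Newton polytope. So $\cpc_\kappa(p)=p_\kappa=(1-\delta)^{n-1}$.
\end{example}

The last example proves Proposition~\ref{prop:counter}. It uses the fact that Lorentzian polynomials allow a bounded amount of positive correlation \cite{HSW22,BH20}.

\begin{example}\label{ex:counter}
Let
\[
p=\frac{8x_2^3+7x_1x_2^2+7x_2^2x_3+8x_1x_2x_3}{30}=\frac{(x_1+x_2)x_2(x_2+x_3)}4+\frac{x_2(x_1-x_2)(x_3-x_2)}{60}.
\]
A cubic with non-negative coefficients is Lorentzian if its support is M-convex and the Hessian of each first partial derivative has at most one positive eigenvalue \cite[Section 2]{BH20}. The support of $p$ is that of a product of non-negative linear forms, so it is M-convex. The derivatives $\partial_1p$ and $\partial_3p$ are products of two non-negative linear forms. The Hessian of $30\,\partial_2p$ is
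\[
\begin{pmatrix}0&14&8\\14&48&14\\8&14&0\end{pmatrix}.
\]
It has determinant $64$ and a negative principal $2\times2$ minor, so it has exactly one positive eigenvalue. Thus $p$ is Lorentzian.

Here $\alpha=(\frac12,2,\frac12)$, and the first summand on the right is $f_{M^*}$. At $y=(3,1,\frac13)$ we have $f_{M^*}(y)=\frac43$ and $p(y)=\frac{59}{60}\cdot\frac43$. Now multiply $n/3$ copies of $p$ in disjoint variables, and evaluate the $j$-th copy at $9^{-j}y$. The resulting point is sorted, and its staircase is the direct sum of the staircases of the copies. Since the staircase minimizes $f_M$, this proves Proposition~\ref{prop:counter}.

The same cubic shows that the first bound of Theorem~\ref{thm:cap} needs some prefactor. For $\kappa=(1,2,0)$ we have $\delta=\frac12$ and $\cpc_\kappa(p)=\frac7{30}<(1-\delta)^2$.
\end{example}

\appendix

\section{Omitted Proofs from Section~\ref{sec:proofs}}

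\subsection{Proof of Lemma~\ref{lem:matrix}}\label{app:matrix}

The hypothesis is preserved by passing to a principal submatrix and by replacing a diagonal entry with $0$. A non-zero $r\times r$ matrix which satisfies it has exactly one positive eigenvalue, so its determinant is zero or has sign $(-1)^{r-1}$.

The case $r=2$ gives $H_{ii}H_{jj}\le H_{ij}^2$. The case $r=3$, with $H_{kk}$ replaced by $0$, gives \eqref{eq:det3}. Dropping the first term of \eqref{eq:det3} gives \eqref{eq:three}. For $r=4$ with zero diagonal, let $x=H_{ij}H_{kl}$, $y=H_{ik}H_{jl}$ and $z=H_{il}H_{jk}$. The determinant is $x^2-2x(y+z)+(y-z)^2$. It is at most $0$, which gives \eqref{eq:four}.

\subsection{Proof of Lemma~\ref{lem:harmonic}}\label{app:harmonic}

Both claims are immediate for $m=0$, so let $m\ge1$. In this proof $a$, $b$ and their derivatives are evaluated at $\one$. Let $H$ be the Hessian form of the given polynomial at $e=(\one,0)$. By Euler's identity,
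\[
H(e,e)=m(m+1)a,\qquad H\big(e,(w,t)\big)=m\ip{\nabla a}w+tmb.
\]
Apply \eqref{eq:three} to the Gram matrix of $(e_i,0)$, $e$ and $(0,1)$ under $H$. This gives $(m+1)a\,\partial_ib\le2m\,b\,\partial_ia$, which implies the first claim. In particular $\partial_ib=0$ whenever $\partial_ia=0$, and we discard such indices $i$.

Let $\lambda=mb/((m+1)a)$ and $w_i=\partial_ib/\partial_ia-\lambda$. Then $\ip{\nabla a}w=0$, and
\[
\Gamma:=\sum_iw_i^2\,\partial_ia=\ip{\nabla b}w.
\]
Also $w^\top(\nabla^2a)w+\Gamma=\sum_za_z\ip wz^2\ge0$. So $v=(w,1)$ satisfies $H(v,v)\ge-\Gamma+2\Gamma=\Gamma$. Since $H$ has one positive eigenvalue, $H(v,v)H(e,e)\le H(e,v)^2=m^2b^2$. Hence $\Gamma\le mb^2/((m+1)a)$, and
\[
\sum_i\frac{(\partial_ib)^2}{\partial_ia}=\Gamma+\lambda^2(m+1)a\le\frac{mb^2}a.
\]

Put $\hat a_z=\sum_j(z_j+1)a_{z+e_j}$. By induction on $m$, applied to the derivative in $x_i$, we have $\sum_zz_ib_z^2/\hat a_z\le(\partial_ib)^2/\partial_ia$. Summing over $i$ and using $\sum_iz_i=m$ proves the second claim.

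\subsection{Proof of Lemma~\ref{lem:rows}}\label{app:rows}

Let $r_s=b_s/a_s$, $r'_s=b_{s-1}/a_s$ and $\chi_s=(1-a_{s-1}a_{s+1}/a_s^2)^{1/2}\in[0,1)$. Multiply the second hypothesis by $a_{s-1}$, or by $a_{s+1}$, and complete the square. This gives
\[
|r_s/r_{s-1}-1|\le\chi_s\qquad\text{and}\qquad|r'_s/r'_{s+1}-1|\le\chi_s.
\]
We may assume that $a_s$ is largest at $s=0$. Put $\rho=r_0+r'_0$, and for $s\ge1$ put $\Pi_s=\prod_{j=1}^{s-1}(1+\chi_j)$. We have $r'_1\ge r_0$ and $r'_1\ge r'_0/2$, so $r'_1\ge\rho/3$. Therefore
\begin{equation}\label{eq:sides}
r'_s\ge\frac\rho{3\Pi_s}\qquad\text{and}\qquad r_s\le2\rho\,\Pi_s\qquad(s\ge1).
\end{equation}

We bound $\Pi_s$ on average by the usual proof of a weighted Hardy inequality. Let $\psi_s=a_{s-1}/a_s-1$, which is non-negative for $s\ge1$. For $j\ge1$ we have $\psi_{j+1}-\psi_j=(a_j/a_{j+1})\chi_j^2\ge\chi_j^2$ and $\sqrt{\Pi_{j+1}}-\sqrt{\Pi_j}\le\frac12\chi_j\sqrt{\Pi_j}$. By Cauchy--Schwarz,
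\[
\big(\sqrt{\Pi_s}-1\big)^2\le\frac{\psi_s}4\sum_{j=1}^{s-1}\Pi_j.
\]
Multiply by $a_s$, use $a_s\psi_s=a_{s-1}-a_s$, and sum over $1\le s\le M$. The right side telescopes, giving
\[
\sum_{s=1}^Ma_s\big(\sqrt{\Pi_s}-1\big)^2\le\frac14\sum_{s=1}^Ma_s\Pi_s.
\]
By the triangle inequality in $\ell^2(a)$, and letting $M\to\infty$, we get $\sum_{s\ge1}a_s\Pi_s\le4\sum_{s\ge1}a_s$.

The reflection $(a_s,b_s)\mapsto(a_{-s},b_{-s-1})$ preserves the hypotheses and exchanges $r$ and $r'$. So the same estimates hold for $s\le-1$ with these roles exchanged. By \eqref{eq:sides},
\[
\sum_s\frac{a_s}{r_s+r'_s}\le\frac{12A}\rho\qquad\text{and}\qquad B=\sum_{s\ge1}a_sr_s+a_0\rho+\sum_{s\le-1}a_sr'_s\le8\rho A.
\]
The first sum is the one in the lemma, so it is at most $96A^2/B$.

\end{document}
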